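\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\oC}{\overline{\mathcal C}}
\newcommand{\K}{\mathcal K}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Infinite mass solutions of the $N$-Liouville equation]{Infinite mass solutions of the $N$-Laplacian Liouville equation in convex cones and in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $-\Delta_Nu=e^u$, $N\ge3$, in convex cones with the Neumann boundary condition. Its finite mass solutions are known to be bubbles. In every wedge of opening less than $\pi$ we construct a continuum of solutions with infinite mass and polynomial growth, whose mass gathers along one ray. By reflection, we obtain entire solutions with exactly $k$ ends for every $k\ge2$. These are higher dimensional counterparts of the planar solutions given by Airy and Bessel functions. For every $\varepsilon>0$, the solutions in nearly flat wedges have mass $O(\rho^{1-\frac1N+\varepsilon})$ in $B_\rho$ and are bounded below by $-C(1+|x|)^{\frac1N+\varepsilon}$. Thus sublinear growth of the mass does not imply rigidity in convex cones. The construction uses neither gluing nor nondegeneracy. It combines global continuation in a cone of monotone functions with a universal estimate coming from stability.
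\end{abstract}
\maketitle
{\small{\bf Keywords:} $N$-Laplacian; Liouville equation; convex cones; infinite mass; multiple-end solutions; global continuation.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $\C\subseteq\R^N$ be an open convex cone and let $a(\xi):=|\xi|^{N-2}\xi$. The subject of this paper is the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta_Nu:=-\operatorname{div}a(\nabla u)=e^u &&\text{in }\C,\\
&a(\nabla u)\cdot\nu=0&&\text{on }\partial\C,
\end{aligned}\right.
\end{equation}
when the mass $\int_\C e^u\,dx$ is infinite. A solution is a function $u\in W^{1,N}_{loc}(\oC)\cap L^\infty_{loc}(\oC)$ such that $\int_\C a(\nabla u)\cdot\nabla\zeta=\int_\C e^u\zeta$ for all bounded $\zeta\in W^{1,N}(\C)$ with bounded support.

Solutions of finite mass are completely understood. They are the bubbles
\begin{equation}\label{bubble}
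U_{\lambda,x_0}(x)=\log\frac{N\beta^{N-1}\lambda^N}{\big(1+(\lambda|x-x_0|)^{\frac N{N-1}}\big)^N},\qquad \beta:=\frac{N^2}{N-1}.
\end{equation}
This was proved by Chen and Li \cite{CL} in $\R^2$, by Esposito \cite{E} in $\R^N$, by Ciraolo and Li \cite{CLi} for anisotropic operators, and by Dai, Gui and Luo \cite{DGL} for anisotropic operators in all convex cones. The last result is the case $p=N$ of the theorem of Ciraolo, Figalli and Roncoroni \cite{CFR} on the critical $p$-Laplace equation.

A central question is how far the finiteness assumption can be weakened. For $1<p<N$ it is superfluous in $\R^N$, see Zhang \cite{Z} and Le \cite{Le2}; results in cones are in \cite{CDGL}. For $p=N$ some assumption is necessary, because there are solutions which depend on fewer variables, see \cite[Example 4.6]{CMR}. Catino, Monticelli and Roncoroni \cite{CMR} and Cai \cite{Cai} obtained rigidity under logarithmic lower bounds on $u$, also on manifolds. On the other side, a solution which is invariant under a translation has at least linear mass growth. To our knowledge, all infinite mass solutions known for $N\ge3$ are of this kind, and it was not known whether anything lies between finite mass and linear growth.

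In the plane, Liouville's formula describes all solutions. Applied to a quotient of two solutions of $w''+z^{k-2}w=0$, it gives solutions whose mass gathers along $k$ rays. This goes back to Nevanlinna \cite{Nev}, and such solutions appear in the classification of Eremenko, Gui, Li and Xu \cite{EGLX}. There is no such formula for $N\ge3$. For semilinear equations, solutions with several ends have been built by gluing, see for instance \cite{Mal}. That method needs a precise linear theory, which is hard to obtain for a degenerate operator with growing solutions.

From now on $N\ge3$. We write $x=(x',x'')\in\R^2\times\R^{N-2}$ and $x'=(r\cos\varphi,r\sin\varphi)$. For $0<\theta<\pi$ we put
\[
\C_\theta:=\{r>0,\ 0<\varphi<\theta\},\qquad \ell:=\{te_1\mid t\ge0\},\qquad d(x):=\operatorname{dist}(x,\ell).
\]
So $\C_\theta$ is a convex wedge and $\ell$ is a ray in one of its faces. Balls $B_\rho$ are centered at $0$ unless another center is indicated.

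\subsection{Main results}

\begin{thm}\label{T1}
Let $N\ge3$ and $0<\theta<\pi$. There is $\Lambda_0=\Lambda_0(N,\theta)$ such that, for every $\Lambda>\Lambda_0$, problem \eqref{eq} in $\C=\C_\theta$ has a solution $u$ with $u(0)=0$, $\|u\|_{L^\infty(\C\cap B_1)}=\Lambda$, and the following properties.
\begin{enumerate}
\item[(i)] $\int_\C e^u\,dx=+\infty$.
\item[(ii)] $u$ depends only on $(r,\varphi,|x''|)$, and is nonincreasing in $\varphi$ and in $|x''|$.
\item[(iii)] $e^u\le C(N,\theta)\,d^{-N}$. For each $\eta>0$, $u(x)/\log|x|\to-\infty$ as $|x|\to\infty$, uniformly in $\{d(x)\ge\eta|x|\}$.
\item[(iv)] There are $\gamma,C<\infty$ such that, for all $x\in\C$ and $\rho\ge1$,
\begin{equation}\label{growth}
u(x)\ge-C(1+|x|)^\gamma,\qquad \int_{\C\cap B_\rho}e^u\,dx\le C\rho^{(N-1)\gamma}.
\end{equation}
\end{enumerate}
\end{thm}

Because of the normalization $u(0)=0$, no two of these solutions are related by the dilations $u\mapsto u(\lambda\,\cdot)+N\log\lambda$. The next theorem shows how slowly they can grow.

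\begin{thm}\label{T2}
For every $\gamma>\frac1N$ there is $\theta_\gamma<\pi$ such that, when $\theta_\gamma<\theta<\pi$, all solutions in Theorem \ref{T1} satisfy \eqref{growth} with this $\gamma$. When $\theta=\frac\pi2$, they satisfy \eqref{growth} with every $\gamma>\frac1{N-1}$.
\end{thm}

\begin{cor}\label{C1}
Let $N\ge3$, $\varepsilon>0$ and $j\in\{0,\dots,N-2\}$. There is a convex cone $\C=\R^j\times\widetilde\C$, where $\widetilde\C$ contains no line, in which \eqref{eq} has a continuum of infinite mass solutions satisfying
\[
u(x)\ge-C(1+|x|)^{\frac1N+\varepsilon},\qquad\int_{\C\cap B_\rho}e^u\,dx\le C\rho^{1-\frac1N+\varepsilon}\quad(\rho\ge1).
\]
Hence neither of these conditions can replace finite mass in the classification theorem of \cite{DGL}.
\end{cor}

\begin{cor}\label{C2}
Let $N\ge3$ and $k\ge2$, and let $\ell_1,\dots,\ell_k$ be the rays $\{\varphi=2\pi i/k,\ x''=0\}$. The equation $-\Delta_Nu=e^u$ has a continuum of entire solutions which satisfy \eqref{growth} in $\R^N$ for some $\gamma$ and have exactly $k$ ends: the mass is infinite in every conical neighborhood of each $\ell_i$, and finite outside every conical neighborhood of $\bigcup_i\ell_i$. For $k\ge3$ these solutions are not invariant under any nonzero translation.
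\end{cor}

\begin{rem}
The number $\frac1N$ is the degree of the positive homogeneous $N$-harmonic function which vanishes on a ray, see Akman, Lewis and Vogel \cite{ALV}. We expect it to be the exact threshold for rigidity in the class of convex cones, but we prove only that the threshold is not larger. We do not classify infinite mass solutions, we do not determine the exact order of growth of our solutions, and we do not decide whether sublinear growth can occur in $\R^N$ itself. Only the Euclidean norm is treated.
\end{rem}

Let us describe the ingredients of the proof. We solve $-\Delta_Nu=K_se^u$ in $\C\cap B_R$, with $u(0)=0$ and $u$ constant on $\partial B_R$. The weight $K_s$ is almost $1$, apart from a bump of height proportional to $s-1$ placed far out on $\ell$. We follow a continuum of solutions in a cone of monotone functions. Monotone classes were combined with global bifurcation by Dancer \cite{Dan} to produce periodic solutions of semilinear equations.

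Monotonicity makes the solutions stable away from $\ell$. The method of Crandall and Rabinowitz \cite{CR} and Farina \cite{F} (see \cite{Le1} for the $p$-Laplacian) then gives $e^u\le Cd^{-N}$. With this estimate, a bound for $u$ in $B_1$ propagates to the whole domain and also bounds $s$. As the continuum is unbounded, $\|u\|_{L^\infty(\C\cap B_1)}$ must take every large value $\Lambda$. We stop there and let $R\to\infty$. The limit is not a bubble, so its mass is infinite by \cite{DGL}. Its growth is then controlled by an explicit barrier.

Section 2 collects known tools, and Section 3 sets up the approximating problems. The universal estimate is proved in Section 4 and the a priori bounds in Section 5. Section 6 treats the behavior at infinity, and Section 7 completes the proofs. The barrier is built in the Appendix.

We write $\C=\C_\theta$. Constants $C$ may change from line to line and may always depend on $N$ and $\theta$.

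\section{Preliminaries}

Let $\C_\pi:=\{x_2>0\}$ and $\sigma_\theta:=\mathcal H^{N-1}(\C_\theta\cap\partial B_1)$. Note that $\sigma_\theta<\sigma_\pi$ for $\theta<\pi$. We use the following case of the classification theorem.

\begin{thm}\cite[Theorem 1.1]{DGL}\label{class}
Let $0<\theta\le\pi$ and let $u$ solve \eqref{eq} in $\C_\theta$ with finite mass. Then $u=U_{\lambda,x_0}$, where $x_0'=0$ if $\theta<\pi$ and $x_0\in\partial\C_\pi$ if $\theta=\pi$. In particular, the mass equals $\sigma_\theta\beta^{N-1}$.
\end{thm}

An equation in $\C\cap\Omega$ is always understood weakly, with the Neumann condition on $\partial\C\cap\Omega$. The map $\varphi\mapsto\pi\varphi/\theta$ is bi-Lipschitz from $\C$ onto $\C_\pi$ and preserves $|x|$. After this map and an even reflection, Neumann solutions become interior solutions of an equation of $N$-Laplace type with measurable coefficients. So parts (a)--(c) of the next lemma follow from Serrin's estimates \cite{S} and the monotonicity of $a$, and part (d) from the lower potential estimate \cite[Theorem 1.6]{KM}.

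\begin{lem}\label{std}
Let $x_0\in\oC$ and $-\Delta_Nu=f$ in $\C\cap B_{2\rho}(x_0)$. Below, norms are taken in this set, and suprema and infima in $\C\cap B_\rho(x_0)$.
\begin{enumerate}
\item[(a)] $\sup u^+\le C\rho^{-1}\|u^+\|_{L^N}+C\big(\rho\|f\|_{L^{N/(N-1)}}\big)^{\frac1{N-1}}$.
\item[(b)] If $u\ge0$, then $\sup u\le C\inf u+C\big(\rho^N\|f\|_{L^\infty}\big)^{\frac1{N-1}}$.
\item[(c)] A sequence of solutions with $u$ and $f$ locally uniformly bounded has a subsequence which converges locally uniformly and in $W^{1,N}_{loc}$, up to $\partial\C$.
\item[(d)] If $u\ge0$ and $-\Delta_Nu=f\ge0$ in $\C\cap B_{8\rho}$, with $f$ locally bounded, then $\int_{\C\cap B_\rho}f\le Cu(0)^{N-1}$.
\end{enumerate}
\end{lem}

\begin{lem}\label{local}
If $-\Delta_Nu_i=f_i\in L^\infty$ in an open set, $i=1,2$, then $f_1=f_2$ a.e. on $\{u_1=u_2\}$.
\end{lem}
\begin{proof}
The fields $a(\nabla u_i)$ belong to $W^{1,2}_{loc}$ by \cite{CM}. They coincide a.e. on $\{u_1=u_2\}$, and hence so do their derivatives.
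\end{proof}

The next inequality is a Neumann version of \cite[Lemma 4.2]{CMR}.

\begin{lem}\label{cap}
Let $x_0\in\ell$ and $0<\rho_0<\rho$. Suppose that $-\Delta_Nu=f\ge0$ in $\C\cap\Omega$, where $\Omega\supset\overline{B_\rho(x_0)}$ is open. If $u\ge m_0$ in $\C\cap B_\rho(x_0)$ and $u\le m_1$ in $\C\cap B_{\rho_0}(x_0)$, with $m_1>m_0$, then
\[
\int_{\C\cap B_{\rho_0}(x_0)}f\le\sigma_\pi\left(\frac{m_1-m_0}{\log(\rho/\rho_0)}\right)^{N-1}.
\]
\end{lem}
\begin{proof}
Let $\eta$ be the logarithmic cut-off which is $1$ in $B_{\rho_0}(x_0)$ and $0$ outside $B_\rho(x_0)$. Since $\C\subset\C_\pi$, we have $\int_\C|\nabla\eta|^N\le\sigma_\pi(\log(\rho/\rho_0))^{1-N}$. Put $m=m_1-m_0$, and let $\zeta=(\frac N{N-1}m\eta-u+m_0)^+$ in $\C\cap B_\rho(x_0)$, extended by zero. Then $\zeta\ge\frac m{N-1}$ in $\C\cap B_{\rho_0}(x_0)$. Testing with $\zeta$ and using Young's inequality, we get
\[
\frac m{N-1}\int_{\C\cap B_{\rho_0}(x_0)}f\le\int_{\{\zeta>0\}}\Big(\frac{Nm}{N-1}|\nabla u|^{N-1}|\nabla\eta|-|\nabla u|^N\Big)\le\frac{m^N}{N-1}\int_\C|\nabla\eta|^N.\qedhere
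\]
\end{proof}

Finally, we recall the Leray--Schauder continuation theorem for cones.

\begin{lem}\cite[Theorem 17.1]{Am}\label{cont}
Let $\K$ be a closed convex cone of nonnegative functions in a space $C(X)$, $X$ compact. Let $\mathcal T:[0,\infty)\times\K\to\K$ be completely continuous, with $\mathcal T(0,\cdot)=0$. Then $\{(s,v)\mid v=\mathcal T(s,v)\}$ contains an unbounded connected set through $(0,0)$.
\end{lem}

\section{The approximating problems and a cone of monotone functions}

Let $R\ge10$, $D:=\C\cap B_R$ and $\delta:=\sin(\theta/2)$. Fix $\lambda_0=\lambda_0(\theta)\in(\frac34,1)$ so close to $1$ that
\[
\big\{x_1\ge(2\lambda_0-1)R,\ \ x_2\ge0,\ \ |(x_2,x'')|\le R\sqrt{1-\lambda_0^2}\big\}\subset\big\{0\le\varphi<\theta,\ x_1>|x|/2\big\}.
\]
For a function $v$ on $\overline D$, consider the following conditions.
\begin{enumerate}
\item[(M1)] $v$ depends on $x''$ only through $|x''|$, and is nonincreasing in $|x''|$.
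\item[(M2)] $v$ is nonincreasing in $\varphi\in[0,\theta]$.
\item[(M3)] $v(x)\le v(2\lambda-x_1,x_2,x'')$ whenever $x_1>\lambda\ge\lambda_0R$.
\end{enumerate}
The last one is modelled on the boundary argument of \cite{dFLN}. Let $\K$ be the cone of nonnegative $v\in C(\overline D)$ which vanish on $\partial B_R$ and satisfy (M1)--(M3). By (M1) and (M2),
\begin{equation}\label{onray}
v(x)\le v(|x'|e_1).
\end{equation}
By (M3), $v(te_1)$ is nonincreasing for $t\ge\lambda_0R$. Therefore
\begin{equation}\label{max}
\text{each }v\in\K\text{ attains its maximum at a point }te_1\text{ with }0\le t\le\lambda_0R.
\end{equation}

For $0\le f\in C(\overline D)$, let $Tf$ be the solution of $-\Delta_Nv=f$ in $D$ with $v=0$ on $\partial B_R$. It minimizes $\int_D(\frac1N|\nabla v|^N-fv)$ among functions vanishing on $\partial B_R$. Comparison with a radial function gives
\begin{equation}\label{Tbound}
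0\le Tf\le C\big(R^N\|f\|_{L^\infty}\big)^{\frac1{N-1}}.
\end{equation}
By H\"older estimates up to the boundary and uniqueness, $T$ is completely continuous with values in $C(\overline D)$.

\begin{lem}\label{inv}
If $0\le f\in C(\overline D)$ satisfies {\rm(M1)--(M3)}, then $Tf\in\K$.
\end{lem}
\begin{proof}
Let $v=Tf$. We use one argument three times. Let $S$ be a reflection and $\Sigma$ a region in which $f\le f\circ S$. Suppose that $v\le v\circ S$ on $\partial\Sigma$, except on parts where both functions satisfy the Neumann condition. Testing both equations with $(v-v\circ S)^+\chi_\Sigma$ then gives $v\le v\circ S$ in $\Sigma$.

By uniqueness, $v$ is invariant under orthogonal maps of $x''$. For $\lambda>0$, take $\Sigma=D\cap\{x_N>\lambda\}$ and the reflection in $\{x_N=\lambda\}$. On $\partial B_R$ we have $v=0\le v\circ S$. This proves (M1). Condition (M3) follows in the same way, with $\Sigma=D\cap\{x_1>\lambda\}$. By the choice of $\lambda_0$, this set and its mirror image meet only the face $\{\varphi=0\}$.

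For (M2), extend $v$ and $f$ to even, $2\theta$-periodic functions of $\varphi$. The equation then holds on the flat cone of total angle $2\theta$ obtained by doubling $\C$. Given $0<\lambda<\theta$, let $S$ be the map $\varphi\mapsto2\lambda-\varphi$ and let $\Sigma=\{\lambda<\varphi<\lambda+\theta,\ |x|<R\}$. In $\Sigma$, the angle $\varphi$ is at least as far from $2\theta\mathbb Z$ as $2\lambda-\varphi$ is, so $f\le f\circ S$. Also $v=v\circ S$ on $\partial\Sigma$. Hence $v\le v\circ S$ in $\Sigma$ for all $\lambda$, which gives (M2).
\end{proof}

Define
\[
w(x):=\exp\Big(-\frac{2|x|-x_1}{R^2}\Big),\qquad h(x):=\Big(\frac{\delta R}{32}-\Big|x-\frac R4e_1\Big|\Big)^+,
\]
\[
K_s:=sw\quad(0\le s\le1),\qquad K_s:=w+(s-1)h\quad(s\ge1).
\]
Both $w$ and $h$ satisfy (M1)--(M3). In $D$, the function $w$ is \emph{strictly} decreasing in $\varphi$ and in $|x''|$, and
\begin{equation}\label{w}
\tfrac12\le w\le1,\qquad x\cdot\nabla w\le0,\qquad|\nabla\log w|\le3R^{-2}.
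\end{equation}
By Lemma \ref{inv}, $\mathcal T(s,v):=T(K_se^{v-v(0)})$ satisfies the assumptions of Lemma \ref{cont}. Let $\mathcal S_R$ be the set of pairs $(s,v)$ with $v=\mathcal T(s,v)$. To each such pair we associate $u:=v-v(0)$, so that
\begin{equation}\label{approx}
-\Delta_Nu=K_se^u\quad\text{in }D,\qquad u(0)=0.
\end{equation}
We have proved the following.

\begin{prop}\label{continuum}
$\mathcal S_R$ contains an unbounded connected set through $(0,0)$.
\end{prop}

\section{Stability and a universal estimate away from the ray}

\begin{lem}\label{stab}
Let $(s,v)\in\mathcal S_R$ with $s\ge1$. Let $x_0\in\oC$, and suppose that $B:=B_{4\rho}(x_0)$ lies in $B_R\setminus\supp h$. If $B\subset\C$ or $B\subset\{x_N>0\}$, then $e^{u(x_0)}\le C\rho^{-N}$.
\end{lem}
\begin{proof}
\emph{Step 1: stability.} Let $\zeta\in W^{1,N}(\C)$ be bounded, with compact support in $\oC\cap B$. We claim that
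\begin{equation}\label{st}
\int_\C we^u\zeta^2\le(N-1)\int_\C|\nabla u|^{N-2}|\nabla\zeta|^2.
\end{equation}
If $B\subset\C$, let $g_t$ be the rotation $\varphi\mapsto\varphi-t$. Otherwise let $g_tx=x-te_N$, which preserves $\C$. For small $t>0$, near $\supp\zeta$, the function $u\circ g_t$ solves the equation with weight $w\circ g_t$. There we have $\psi:=u\circ g_t-u\ge0$ and $w\circ g_t>w$ a.e. By Lemma \ref{local}, $\psi>0$ a.e. Moreover,
\[
-\operatorname{div}(A_t\nabla\psi)\ge we^u\psi,\qquad A_t:=\int_0^1Da(\nabla u+\tau\nabla\psi)\,d\tau,
\]
where $A_t$ is symmetric and nonnegative. Testing with $\zeta^2/(\psi+\varepsilon)$ and completing the square gives
\[
\int_\C we^u\frac\psi{\psi+\varepsilon}\zeta^2\le\int_\C A_t\nabla\zeta\cdot\nabla\zeta.
\]
Let $\varepsilon\to0$ and then $t\to0$. Since $\nabla\psi\to0$ in $L^N$, we have $A_t\to Da(\nabla u)$ in $L^{N/(N-2)}$, and \eqref{st} follows.

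\emph{Step 2: integral estimate.} Replacing $u$ by $u(\rho\,\cdot)+N\log\rho$, we may assume that $\rho=1$. Of the weight we now use only $\frac12\le w\le1$. Let $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2(x_0)$. Put $\tau=\frac1{N-1}$ and
\[
I=\int_\C we^{(1+\tau)u}\eta^{2N},\qquad J=\int_\C|\nabla u|^Ne^{\tau u}\eta^{2N},\qquad Q=\int_\C e^{\tau u}\eta^N|\nabla\eta|^N.
\]
Take $\zeta=e^{\tau u/2}\eta^N$ in \eqref{st}, and test the equation with $e^{\tau u}\eta^{2N}$. By H\"older's inequality,
\[
I\le\frac\tau2J+CJ^{1-\frac2N}Q^{\frac2N},\qquad\tau J\le I+CJ^{1-\frac1N}Q^{\frac1N}.
\]
Hence $I+J\le CQ$. Another use of H\"older's inequality gives $Q\le CI^{\tau/(1+\tau)}$, so $I\le C$. Thus $e^u$ is bounded in $L^{N/(N-1)}(\C\cap B_2(x_0))$, and $u^+$ is bounded in $L^N$ on the same set. Lemma \ref{std}(a) gives $u(x_0)\le C$.
\end{proof}

Let $F:=\overline{\{\varphi=\theta\}}$ be the face opposite to $\ell$, and put
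\[
\Gamma:=\{x\in\oC\mid d(x)\ge\delta|x|/2\}.
\]
Points with $\varphi\ge\theta/2$ satisfy $d(x)\ge\delta|x|$. In particular, $\Gamma$ is a neighborhood of $F\setminus\{0\}$ in $\oC$. Both $\Gamma$ and $\overline{B_{R/16}}$ are at distance at least $\delta R/32$ from $\supp h$.

\begin{prop}\label{univ}
Let $(s,v)\in\mathcal S_R$ with $s\ge1$, and let $x\in(\oC\cap B_R)\setminus\ell$. If $x\in\Gamma$ or $|x|\le R/16$, then
\[
e^{u(x)}\le C\min\{d(x),R-|x|\}^{-N},\qquad C=C(N,\theta).
\]
\end{prop}
\begin{proof}
Let $4\rho=\frac\delta{64}\min\{d(x),R-|x|\}$. If $|x''|\ge d(x)/2$, we may assume by (M1) that $x_N=|x''|$. Then Lemma \ref{stab} applies with $B\subset\{x_N>0\}$.

Otherwise $r\sin(\min\{\varphi,\frac\pi2\})\ge d(x)/2$. Let $\tilde x$ be obtained from $x$ by replacing $\varphi$ with $\min\{\varphi,\theta/2\}$. Then $u(x)\le u(\tilde x)$ by (M2). Moreover $|\tilde x|=|x|$, $\tilde x\in\Gamma$ if $x\in\Gamma$, and $\operatorname{dist}(\tilde x,\partial\C)\ge\delta d(x)/2$. So Lemma \ref{stab} applies at $\tilde x$ with $B\subset\C$.
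\end{proof}

\section{A priori bounds by a Pohozaev type inequality and blow-up analysis}

We first treat $s\le1$. The Pohozaev inequality is derived by a domain variation, so that no regularity near the edge of $\C$ is needed.

\begin{lem}\label{poh}
If $(s,v)\in\mathcal S_R$ and $s\le1$, then $M:=\int_DK_se^u\le\sigma_\theta\beta^{N-1}$.
\end{lem}
\begin{proof}
Assume $s>0$ and put $f=K_se^u=c\,we^v$, where $c=se^{-v(0)}$. Extend $v$ by zero outside $B_R$. For $b,t>0$, consider the competitor
\[
v_t(x):=v(e^tx)+b\min\{t,\log(R/|x|)\},\qquad x\in D.
\]
The gradients of the two terms have disjoint supports, so
\[
\int_D|\nabla v_t|^N=\int_D|\nabla v|^N+\sigma_\theta b^Nt.
\]
Also $\int_Dfv_t=\int_Dfv+t\int_Df\,x\cdot\nabla v+tbM+o(t)$. Since $v$ is a minimizer, we obtain
\[
bM-\frac{\sigma_\theta b^N}N\le-\int_Df\,x\cdot\nabla v=c\int_D(Nw+x\cdot\nabla w)(e^v-1)\le NM.
\]
Here we integrated by parts, using $x\cdot\nu=0$ on $\partial\C$, and then used \eqref{w}. The choice $b=(M/\sigma_\theta)^{1/(N-1)}$ gives $b\le\beta$.
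\end{proof}

\begin{lem}\label{small}
There is $C_1=C_1(N,\theta)$, independent of $R$, such that $\max_{\overline D}u\le C_1$ and $\|u\|_{L^\infty(\C\cap B_1)}\le C_1$ for all $(s,v)\in\mathcal S_R$ with $s\le1$.
\end{lem}
\begin{proof}
Since $u(0)=0$, the second bound follows from the first by Lemma \ref{std}(b). Suppose that $\max u_j\to\infty$ for some $(s_j,v_j)\in\mathcal S_{R_j}$ with $0<s_j\le1$. By \eqref{max}, the maximum is attained at $x_j=t_je_1$ with $t_j\le\lambda_0R_j$. Put
\[
\varepsilon_j^{-N}:=K_{s_j}(x_j)e^{u_j(x_j)},\qquad\tilde u_j(y):=u_j(x_j+\varepsilon_jy)-u_j(x_j)\le0.
\]
By \eqref{Tbound}, $u_j(x_j)\le v_j(x_j)\le C(R_j/\varepsilon_j)^{N/(N-1)}$. Hence $R_j/\varepsilon_j\to\infty$. By \eqref{w}, $\tilde u_j$ solves an equation $-\Delta_N\tilde u_j=(1+o(1))e^{\tilde u_j}$ on bounded sets, and by Lemma \ref{std}(b) it is locally bounded.

Now $\tilde u_j(-x_j/\varepsilon_j)=-u_j(x_j)\to-\infty$, so $t_j/\varepsilon_j\to\infty$. Thus the rescaled domains exhaust $\C_\pi$, and a subsequence converges to a solution of \eqref{eq} in $\C_\pi$. By Lemma \ref{poh}, its mass is at most $\sigma_\theta\beta^{N-1}<\sigma_\pi\beta^{N-1}$. This contradicts Theorem \ref{class}.
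\end{proof}

We turn to $s\ge1$. The first step is a lower bound.

\begin{lem}\label{lower}
Let $1\le L<L'\le R$. If $(s,v)\in\mathcal S_R$, $s\ge1$ and $\|u\|_{L^\infty(\C\cap B_1)}\le\Lambda$, then $u\ge-C(L,L',\Lambda)$ in $\C\cap B_L$. The constant does not depend on $R$ or $s$.
\end{lem}
\begin{proof}
The set $E=F\cap\{1\le|x|\le L\}$ is compact and connected. By Proposition \ref{univ}, $u\le C$ in a neighborhood of $E$ in $\oC$ whose size depends only on $L,L'$ and $\theta$. There $K_s=w\le1$. Apply Lemma \ref{std}(b) to $C-u$ along a chain of balls, starting from a point of $E\cap\partial B_1$. We get $u\ge-C$ on $E$. By (M2), the same bound holds in $\C\cap\{1\le|x|\le L\}$.
\end{proof}

Next we show that a lower bound excludes blow-up. This is a fact of Brezis--Merle type \cite{BM,EL}, but here no bound on the mass is assumed.

\begin{lem}\label{upper}
Let $1\le L<L'$ and $A\ge1$. Let $u$ satisfy {\rm(M1)}, {\rm(M2)} and $-\Delta_Nu=Ke^u$ in $\C\cap B_{L'}$, where $\frac12\le K\le A$ and $|\nabla K|\le A$. If $u\ge-A$ in $\C\cap B_{L'}$ and $u\le A$ in $\C\cap B_1$, then $u\le C(L,L',A)$ in $\C\cap B_L$.
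\end{lem}
\begin{proof}
Suppose that this fails along a sequence $(u_j,K_j)$. Let $L''=(L+L')/2$, and let $t_j$ maximize $(L''-t)e^{u_j(te_1)/N}$ on $[0,L'']$. By \eqref{onray}, the maximum tends to infinity. Hence $t_j\ge1$ for large $j$. With $x_j=t_je_1$ and $\varepsilon_j^{-N}=K_j(x_j)e^{u_j(x_j)}$, we have $\varepsilon_j=o(L''-t_j)$. By \eqref{onray} and the choice of $t_j$,
\[
u_j(x)\le u_j(x_j)+N\log2\qquad\text{for }|x-x_j|\le\tfrac12(L''-t_j).
\]
By Lemma \ref{std}(b) and (c), a subsequence of $u_j(x_j+\varepsilon_j\,\cdot)-u_j(x_j)$ converges to a solution of \eqref{eq} in $\C_\pi$. By Theorem \ref{class}, its mass is either infinite or equal to $\sigma_\pi\beta^{N-1}$. Fix $\beta'\in(N,\beta)$. There is $A'$ such that, for large $j$,
\[
\int_{\C\cap B_{A'\varepsilon_j}(x_j)}K_je^{u_j}\ge\sigma_\pi(\beta')^{N-1}.
\]
On the other hand, apply Lemma \ref{cap} with $\rho_0=A'\varepsilon_j$, $\rho=(L'-L'')/2$, $m_0=-A$ and $m_1=N\log(1/\varepsilon_j)+C$. It bounds the same integral by $\sigma_\pi(N+o(1))^{N-1}$, a contradiction.
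\end{proof}

\begin{prop}\label{cross}
For every $R\ge10$ and $\Lambda>C_1$, there is $(s,v)\in\mathcal S_R$ with $s>1$ and $\|u\|_{L^\infty(\C\cap B_1)}=\Lambda$.
\end{prop}
\begin{proof}
We show that the part of $\mathcal S_R$ where $\|u\|_{L^\infty(\C\cap B_1)}\le\Lambda$ is bounded. In this proof constants may depend on $R$ and $\Lambda$. For $s\le1$, boundedness follows from Lemma \ref{small} and \eqref{Tbound}.

Let $s\ge1$ and $L'=(1+\lambda_0)R/2$. By Lemma \ref{lower}, $u\ge-C$ in $\C\cap B_{L'}$. Take $0\le\eta\in C_c^\infty(B_{L'})$ with $\eta=1$ on $\supp h$, and test \eqref{approx} with $e^{-u}\eta^N$. By Young's inequality,
\[
(s-1)\int_\C h\le\int_\C K_s\eta^N\le C\int_\C e^{-u}|\nabla\eta|^N\le C.
\]
Thus $s\le C$. Lemma \ref{upper} now applies with $L=\lambda_0R$, and \eqref{max} gives $u\le C$ in $D$. By \eqref{Tbound}, $v$ is bounded.

The function $(s,v)\mapsto\|u\|_{L^\infty(\C\cap B_1)}$ is continuous and vanishes at $(0,0)$. By Proposition \ref{continuum}, it takes the value $\Lambda$. By Lemma \ref{small}, this happens with $s>1$.
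\end{proof}

\section{Asymptotic estimates at infinity}

In this section $u$ is a solution of \eqref{eq} in $\C$ such that
\begin{equation}\label{hyp}
u(0)=0,\qquad\int_\C e^u=\infty,\qquad e^u\le Cd^{-N},\qquad\text{(M2) holds}.
\end{equation}
Put $\Phi(\rho):=\max_{\oC\cap\overline{B_\rho}}(-u)$. By the minimum principle and (M2), this maximum is attained on $F\cap\partial B_\rho$. Lemma \ref{std}(d), applied to $u+\Phi(8\rho)$, gives
\begin{equation}\label{mass}
\int_{\C\cap B_\rho}e^u\le C\,\Phi(8\rho)^{N-1}.
\end{equation}

\begin{lem}\label{asym}
We have $\Phi(\rho)/\log\rho\to\infty$. For every compact set $E\subset\oC\setminus\ell$, there is $C_E$ such that
\begin{equation}\label{comp}
C_E^{-1}\Phi(\rho)\le-u(\rho x)\le C_E\Phi(\rho)\qquad\text{for }x\in E\text{ and all large }\rho.
\end{equation}
In particular, $\Phi(2\rho)\le C\Phi(\rho)$ for large $\rho$.
\end{lem}
\begin{proof}
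For fixed $\rho_0$, Lemma \ref{cap} with $x_0=0$ yields
\[
\int_{\C\cap B_{\rho_0}}e^u\le\sigma_\pi\Big(\liminf_{\rho\to\infty}\frac{\Phi(\rho)}{\log\rho}\Big)^{N-1}.
\]
Letting $\rho_0\to\infty$ proves the first claim.

Enlarging $E$, we may assume that it is connected and contains $F\cap\partial B_1$. By \eqref{hyp}, the function $z(x)=C-u(\rho x)-N\log\rho$ is nonnegative and satisfies $|\Delta_Nz|\le C$ near $E$, with $C$ independent of $\rho$. At some point of $F\cap\partial B_1$ it equals $(1+o(1))\Phi(\rho)$. So \eqref{comp} follows from Lemma \ref{std}(b) and the first claim. The last assertion is the case $E=F\cap\partial B_2$.
\end{proof}

\begin{defn}
A \emph{barrier of degree $\gamma>0$} is a function $b\in C(\oC)$, positively homogeneous of degree $\gamma$, with the following properties. It is negative on $\ell\setminus\{0\}$ and positive somewhere. It is $C^2$ near $\{b\ge0\}\setminus\{0\}$. On $\{b>0\}$ it satisfies $\Delta_Nb\ge0$ in $\C$ and $\partial_\nu b\le0$ on both faces.
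\end{defn}

\begin{prop}\label{order}
If $\C$ admits a barrier of degree $\gamma$, then $\Phi(\rho)=O(\rho^{\gamma+\varepsilon})$ for every $\varepsilon>0$.
\end{prop}
\begin{proof}
Let $\rho_j\to\infty$ and $z_j(x)=-u(\rho_jx)/\Phi(\rho_j)$. By \eqref{comp} and Lemma \ref{std}(c), a subsequence converges locally uniformly in $\oC\setminus\ell$ to a function $z>0$. Since $\rho_j^Ne^{u(\rho_jx)}\le Cd(x)^{-N}$ and $\Phi(\rho_j)\to\infty$, the limit is $N$-harmonic, with the Neumann condition, away from $\ell$.

The set $\{b\ge0\}\cap\partial B_1$ is compact in $\oC\setminus\ell$. By \eqref{comp}, there is $c>0$, independent of the sequence, such that $z\ge cb$ on it. For $\tau>0$, the function $(cb-z-\tau)^+\chi_{B_1}$ has compact support in $\{b>0\}$. Using it as a test function for $z$ and for $cb$, and letting $\tau\to0$, we get $z\ge cb$ in $(\oC\cap B_1)\setminus\ell$.

Fix a unit vector $\omega\in\oC$ with $b(\omega)>0$. Since $\Phi(t\rho)\ge-u(t\rho\omega)$ and the sequence $\rho_j$ was arbitrary,
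\[
\liminf_{\rho\to\infty}\frac{\Phi(t\rho)}{\Phi(\rho)}\ge c\,b(\omega)\,t^\gamma\qquad\text{for every }t\in(0,1).
\]
Choose $t$ with $t^\varepsilon<c\,b(\omega)$. Then $\Phi(\rho)\le t^{-\gamma-\varepsilon}\Phi(t\rho)$ for large $\rho$, and the claim follows by iteration.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Proof of Theorem \ref{T1}.}
Let $U$ be the bubble centered at $0$ with $U(0)=0$, and put $\Lambda_0:=\max\{C_1,\|U\|_{L^\infty(B_1)}\}$. Fix $\Lambda>\Lambda_0$. For each $R\ge10$, let $u_R$ be given by Proposition \ref{cross}.

Fix $L\ge1$ and let $R\ge48L$. On $B_{3L}$ the weight equals $w$. By Lemma \ref{lower}, $u_R$ is bounded below in $\C\cap B_{2L}$. By Lemma \ref{upper}, it is bounded above in $\C\cap B_L$. Both bounds are independent of $R$. Since $w\to1$ locally uniformly, Lemma \ref{std}(c) gives a sequence $R\to\infty$ along which $u_R$ converges to a solution $u$ of \eqref{eq}. The limit satisfies (ii), $u(0)=0$ and $\|u\|_{L^\infty(\C\cap B_1)}=\Lambda$. By Proposition \ref{univ}, it satisfies $e^u\le Cd^{-N}$.

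Suppose that $u$ has finite mass. By Theorem \ref{class}, $u=U_{\lambda,x_0}$ with $x_0'=0$. Property (ii) forces $x_0''=0$, and $u(0)=0$ gives $u=U$. This is impossible, because $\Lambda>\|U\|_{L^\infty(B_1)}$. So (i) holds, and $u$ satisfies \eqref{hyp}.

The second part of (iii) follows from Lemma \ref{asym} with $E=\oC\cap\partial B_1\cap\{d\ge\eta\}$. The doubling inequality in that lemma shows that $\Phi$ grows at most polynomially. Together with \eqref{mass}, this proves (iv).\qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
Given $\gamma>\frac1N$, choose $\gamma'\in(\frac1N,\gamma)$. By Lemma \ref{barrier}, $\C_\theta$ admits a barrier of degree $\gamma'$ for all $\theta$ close enough to $\pi$. Proposition \ref{order} gives $\Phi(\rho)=O(\rho^\gamma)$, and \eqref{growth} follows from \eqref{mass}. The case $\theta=\frac\pi2$ is the same, with $\frac1{N-1}$ in place of $\frac1N$.\qed

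\medskip\noindent{\bf Proof of Corollary \ref{C1}.}
Apply Theorem \ref{T2} with $\gamma=\frac1N+\frac\varepsilon{N-1}$. The solutions are even in $x_3,\dots,x_N$. So their restrictions to $\C_\theta\cap\{x_i>0\text{ for }3\le i\le N-j\}$ solve \eqref{eq} there and still have infinite mass.\qed

\medskip\noindent{\bf Proof of Corollary \ref{C2}.}
Take $\theta=\pi/k$ and extend $u$ by even reflections. Summing the weak formulations over the $2k$ wedges shows that the extension solves the equation in $\R^N$. The statements on the mass follow from (i), (iii) and the symmetry.

Let $k\ge3$ and suppose that $u(\cdot+p)=u$ for some $p\ne0$. Then $u(np)=0$ for all $n\in\mathbb N$, so $p$ lies on some $\ell_i$ by (iii). Its image $p'$ under the rotation by $2\pi/k$ is also a period. Then $p+p'$ is a nonzero period which lies on none of the rays, a contradiction.\qed

\appendix
\section{The $N$-harmonic function vanishing on a ray, and barriers}

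The existence and the degree of the function below are due to \cite{ALV}. We give a parametric formula, because we need a lower bound for its gradient.

\begin{lem}\label{ray}
There is $b_0\in C(\R^N)$, homogeneous of degree $\frac1N$ and symmetric about the $x_1$-axis, which vanishes on $\ell$ and is smooth, positive and $N$-harmonic in $\R^N\setminus\ell$. It satisfies
\begin{equation}\label{b0}
C^{-1}\frac{b_0}d\le|\nabla b_0|\le C\frac{b_0}d,\qquad|D^2b_0|\le C\frac{b_0}{d^2}.
\end{equation}
\end{lem}
\begin{proof}
We use the coordinates $(x_1,y)$, where $y=|(x_2,x'')|$. For $0\le\phi<\frac\pi2$, put
\[
g=(\cos\phi)^{-\frac1{N-1}},\qquad n=(-\cos\phi,\sin\phi),\qquad n'=(\sin\phi,\cos\phi),
\]
\[
P=gn+g'n'=g\Big(-\cos\phi+\frac{\sin^2\phi}{(N-1)\cos\phi},\ \frac N{N-1}\sin\phi\Big).
\]
The hypersurface of revolution generated by $P$ has unit normal $n$ and support function $(-n_1)^{-1/(N-1)}$. Its principal radii $g+g''$ and $\frac N{N-1}g$ are positive, so it is smooth and strictly convex. As $\phi$ increases, $P/|P|$ turns monotonically from $-e_1$ to $e_1$, and $|P|\to\infty$ as $\phi\to\frac\pi2$.

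Let $G$ be the $1$-homogeneous function which equals $1$ on this hypersurface, and put $G=0$ on $\ell$. Then $G$ is continuous in $\R^N$ and smooth outside $\ell$, with $x=GP$ and $\nabla G=n/g$. Put $b_0=G^{1/N}$ and $q=(N-1)^2/N$. Then
\[
a(\nabla b_0)=N^{1-N}G^{-q}\cos\phi\;n.
\]
From $e_1=-\cos\phi\,n+\sin\phi\,n'$ and $\partial_1G=-\cos\phi/g$, we get
\[
N\cos\phi\;n=(N-1)\frac{\cos\phi}gP-e_1=-(N-1)\frac{\partial_1G}G\,x-e_1.
\]
The function $G^{-q-1}\partial_1G$ is homogeneous of degree $-q-1$. Therefore
\[
\operatorname{div}\big((N-1)G^{-q-1}\partial_1G\,x+G^{-q}e_1\big)=\big((N-1)(N-1-q)-q\big)G^{-q-1}\partial_1G=0.
\]
So $b_0$ is $N$-harmonic.

Next, $|\nabla b_0|/b_0=(NGg)^{-1}$. If $\phi\ge\frac\pi4$, then $d\ge y\ge Gg/\sqrt2$. If $\phi\le\frac\pi4$, then $x_1\le0$ and $d=|x|\ge x\cdot n=Gg$. This proves the lower bound in \eqref{b0}. The upper bounds follow from Harnack's inequality, interior $C^{1,\alpha}$ estimates and Schauder estimates in $B_{d(x)/2}(x)$, where the rescaled equation is uniformly elliptic by the lower bound.
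\end{proof}

\begin{lem}\label{barrier}
For every $\gamma>\frac1N$, the wedge $\C_\theta$ admits a barrier of degree $\gamma$ when $\theta$ is close enough to $\pi$. The wedge $\C_{\pi/2}$ admits a barrier of every degree $\gamma>\frac1{N-1}$.
\end{lem}
\begin{proof}
Where $\nabla z\ne0$, write
\[
\mathcal N(z):=|\nabla z|^{2-N}\Delta_Nz=\Delta z+(N-2)|\nabla z|^{-2}D^2z(\nabla z,\nabla z).
\]
Let $B=b_0^{N\gamma}$. Since $N\gamma>1$ and $\mathcal N(b_0)=0$, \eqref{b0} gives
\begin{equation}\label{B}
\mathcal N(B)\ge c\frac B{d^2},\qquad|\nabla B|\ge c\frac Bd,\qquad|D^2B|\le C\frac B{d^2}.
\end{equation}
For small $\kappa>0$, put
\[
b:=B+\kappa|x|^{\gamma-1}(x_2-2|x|),\qquad E:=\{x\in\partial B_1\mid b(x)\ge0\}.
\]
Then $b<0$ on $\ell\setminus\{0\}$ and $b(e_N)>0$. On $E$ we have $B\ge\kappa$. Hence, for every $\eta\in(0,1)$,
\[
\mu:=\sup_E\frac{\kappa d}B\le\max\Big\{\eta,\ \frac\kappa{\min_{\partial B_1\cap\{d\ge\eta\}}B}\Big\}.
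\]
Thus $\mu\to0$ as $\kappa\to0$. By \eqref{B}, for small $\kappa$ we have on $E$ that $|\nabla(b-B)|\le\frac12|\nabla B|$ and
\[
|\mathcal N(b)-\mathcal N(B)|\le C\kappa\Big(1+\frac{|D^2B|}{|\nabla B|}\Big)\le\frac{C\kappa}d\le C\mu\frac B{d^2}.
\]
Fix $\kappa$ so small that $\mathcal N(b)>0$ on $E$. By homogeneity, $\Delta_Nb>0$ on $\{b\ge0\}\setminus\{0\}$.

On $E\cap\{x_2=0\}$ we have $\partial_2b=\kappa$, since $B$ is even in $x_2$. So $\partial_\nu b<0$ on the face $\{\varphi=0\}$, where $\nu=-e_2$. As $\theta\to\pi$, the set $F\cap\partial B_1$ approaches $\{x_2=0\}$, and the normal of $F$ tends to $-e_2$. Since $E$ is compact and $b$ is $C^1$ near $E$, also $\partial_\nu b<0$ on $E\cap F$ when $\theta$ is close to $\pi$. Thus $b$ is a barrier.

In $\C_{\pi/2}$ we have $d=|(x_2,x'')|$, and $d^{1/(N-1)}$ is $N$-harmonic. So $B=d^\gamma$ satisfies \eqref{B} when $\gamma>\frac1{N-1}$. The same computation shows that $b=B-\kappa|x|^\gamma$ is a subsolution on $\{b>0\}$ for small $\kappa$. Its normal derivative vanishes on both faces.
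\end{proof}

\end{document}
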